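# Enhancement of Macroscopic Quantum Tunneling of a Domain Wall by Conduction Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum depinning of a planar domain wall in a metallic ferromagnet is examined in the Hubbard model, with both the position and the tilt angle of the wall treated dynamically. For a thick wall the leading electronic effect is not the exponentially small Stoner friction but a damping of the angle, of the order of the inverse width, which *raises* the tunneling rate. A criterion for this enhancement is derived, and the tunneling exponent is determined to within 14% for arbitrary ohmic damping of the two variables. A wall with no hard-axis anisotropy, which cannot tunnel in an insulator, is shown to tunnel in a metal. Its exponent is inversely proportional to the number of conduction channels in a clean metal. In a disordered metal the dissipation is sub-ohmic, and the exponent varies as the square root of the distance from the coercive field.

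---

The escape of a domain wall from a pinning center is one of the standard examples of macroscopic quantum tunneling in magnetism. Its theory for insulators was given by Stamp [1] and refined by Braun, Kyriakidis and Loss [2]. The wall acts as a particle whose mass is inversely proportional to the hard-axis anisotropy, so that tunneling ceases when this anisotropy vanishes. Metals were treated by Tatara and Fukuyama [3], who found that Stoner excitations exert an ohmic friction of the Caldeira–Leggett type [4] on the position of the wall. For a wall of width $\lambda$ this friction is proportional to $\exp[-\pi\lambda(k_\uparrow-k_\downarrow)]$, where $k_\sigma$ are the Fermi momenta. They concluded that conduction electrons always reduce the rate, and that a thick wall tunnels as it would in an insulator. A later Keldysh calculation for an adiabatic wall reported an electronic mass but no damping [5].

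A wall, however, has a second variable, the angle $\phi$ conjugate to its position $Q$. A changing angle generates a spin motive force [6], and the resulting currents are known to damp the classical motion [7,8]. It is also known that dissipation acting on a conjugate variable can assist tunneling, both for vortices subject to a Magnus force [9] and for particles with momentum friction [10]. To our knowledge these facts have not been applied to the tunneling of a wall. In this paper we show that they reverse the conclusion for thick walls, and we obtain the tunneling exponent without expanding in the dissipation. The effective action is derived, as in Ref. [3], by a gradient expansion and the random phase approximation (RPA). The subsequent results on the bounce are exact for that action. We work at zero temperature, set $\hbar=1$, and calculate only the exponent $B$ of the rate $\Gamma\propto e^{-B}$.

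We start from the imaginary-time Lagrangian

$$
L=\int d^3x\Big[\sum_\sigma c_\sigma^\dagger\Big(\partial_\tau-\frac{\nabla^2}{2m}-\epsilon_F+v_{\rm imp}\Big)c_\sigma+Un_\uparrow n_\downarrow\Big], \tag{1}
$$

where $v_{\rm imp}$ is a nonmagnetic impurity potential. A long-range Coulomb interaction $V_q$ will be added where stated. The repulsion is decoupled by an exchange field with polar angles $(\theta,\phi)$, and an anisotropy energy density $-\frac K2\cos^2\theta+\frac{K_\perp}{2}\sin^2\theta\sin^2\phi$ is included. The wall is rigid and planar, with area $A$:

$$
\cos\theta=\tanh\frac{x-Q(\tau)}{\lambda},\qquad \phi=\phi(\tau). \tag{2}
$$

By a thick wall we mean the limit $\lambda\propto K^{-1/2}\to\infty$ at fixed ratios of $K_\perp$ and of the coercive field $H_c$ to $K$. The frequencies of the wall then scale as $\lambda^{-2}$.

In the local frame, $c=e^{-i\phi\sigma_z/2}e^{-i\theta\sigma_y/2}a$, the electrons are uniformly polarized and couple to the wall through

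$$
L_{\rm int}=\int d^3x\Big[-\frac i2\dot\phi\cos\theta\,a^\dagger\sigma_za+\frac i2a^\dagger(\dot\phi\sin\theta\,\sigma_x-\dot\theta\sigma_y)a-\frac{\theta'}{2}j_y+\frac{\theta'^2}{8m}a^\dagger a\Big]. \tag{3}
$$

Here $\theta'=\partial_x\theta$, and $j_y$ is the current of $\sigma_y$ along $x$. The first term is the important one, since it flips no spin and does not decay away from the wall. Its average is the Berry term $iGQ\dot\phi$, up to a total derivative, where $G=(n_\uparrow-n_\downarrow)A$ is the spin reversed per unit displacement.

In second order this term contributes $\frac12\int\frac{d\omega}{2\pi}\Pi(\omega)|\phi_\omega|^2$ to the action. The Fourier transform of $\tanh(x/\lambda)$ has modulus $\pi\lambda/|\sinh(\pi\lambda q/2)|$, and therefore

$$
\Pi(\omega)=A\omega^2\int\frac{dq}{2\pi}\,F(q)\,\frac{\chi(q,\omega)}{q^2},\qquad F(q)=\frac{(\pi\lambda q/2)^2}{\sinh^2(\pi\lambda q/2)}. \tag{4}
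$$

The function $\chi$ is the susceptibility of $n_\uparrow-n_\downarrow$ at the Matsubara frequency $\omega$. The sign $\Pi>0$ follows from the factor $i$ in Eq. (3). This intraband term is absent from the results of Refs. [3,5]. It looks like a negligible $\dot\phi^2$ correction, but the integral is singular at small $q$ as $\omega\to0$.

Let $\chi_\sigma$ be the density response of band $\sigma$. Summing the RPA series with the interaction $V_q+U(1-\delta_{\sigma\sigma'})$ gives

$$
\chi=\frac{\chi_\uparrow+\chi_\downarrow+(2U+4V_q)\chi_\uparrow\chi_\downarrow}{1-U^2\chi_\uparrow\chi_\downarrow+V_q(\chi_\uparrow+\chi_\downarrow-2U\chi_\uparrow\chi_\downarrow)}. \tag{5}
$$

If the magnitude of the exchange field is frozen, as in Ref. [3] or in the $s$-$d$ model, one sets $U=0$ in this formula. The denominator is positive. Indeed $\chi_\sigma\le\nu_\sigma=mk_\sigma/2\pi^2$, and the Stoner condition $(k_\uparrow^2-k_\downarrow^2)/2m=U(n_\uparrow-n_\downarrow)$ gives $U^2\nu_\uparrow\nu_\downarrow=(1-\delta^2)/(1+\delta^2/3)^2<1$, where $\delta=(k_\uparrow-k_\downarrow)/(k_\uparrow+k_\downarrow)$.

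Consider first a clean metal, with either $V_q=0$ or complete screening, $V_q\to\infty$. For $q\ll k_\sigma$,

$$
\chi_\sigma=\nu_\sigma\Big[1-\frac{w}{v_\sigma}\arctan\frac{v_\sigma}{w}\Big],\qquad w=\Big|\frac\omega q\Big|,\quad v_\sigma=\frac{k_\sigma}{m},
$$

so that $\chi$ depends on $w$ alone. Setting $F=1$ in Eq. (4) yields an ohmic kernel,

$$
\Pi=\gamma_\phi|\omega|,\qquad \gamma_\phi=\frac A\pi\int_0^\infty dw\,\chi(w). \tag{6}
$$

Because $\int\frac{dq}{2\pi}(1-F)/q^2=\lambda/2$, the error in $\Pi$ is at most $A\lambda\chi_0\omega^2/2$, where $\chi_0$ is the static susceptibility. This is of relative order $\omega\lambda/v_\sigma$ and vanishes for a thick wall.

For $U=V_q=0$ in Eq. (5), the integral $\int_0^\infty[1-s\arctan(1/s)]ds=\pi/4$ gives $\gamma_\phi=N_c/2\pi$, where $N_c=A(k_\uparrow^2+k_\downarrow^2)/4\pi$ is the number of conduction channels. This value can be checked against the scattering formula $\gamma_\phi={\rm tr}(\partial_\phi\hat s\,\partial_\phi\hat s^\dagger)/4\pi$ [8]. Each of the $2N_c$ incoming channels crosses the wall with its spin reversed in the laboratory frame and acquires a phase $e^{\pm i\phi}$, which again gives $N_c/2\pi$.

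The repulsion increases $\gamma_\phi$, since $\chi\ge\chi_\uparrow+\chi_\downarrow$ for $V_q=0$. In the Hubbard model the dimensionless damping thus obeys

$$
\alpha_\phi\equiv\frac{\gamma_\phi}{G\lambda}\ \ge\ \frac{3(k_\uparrow^2+k_\downarrow^2)}{4\lambda(k_\uparrow^3-k_\downarrow^3)}\ \ge\ \frac{1}{2\lambda(k_\uparrow-k_\downarrow)}. \tag{7}
$$

The parameter that enters the Stoner friction exponentially enters here only as an inverse first power. With long-range screening $\alpha_\phi$ is still proportional to $1/\lambda$, provided both bands are occupied.

The other terms of Eq. (3) are of higher order. The spin-flip terms give the exchange stiffness, the Stoner friction, and a local inertia [5] whose relative size is a wall frequency divided by the exchange splitting, $O(\lambda^{-2})$. Within each band there remains a potential $h(x-Q)$ of height $O(\lambda^{-2})$, due to $\theta'^2$ and to the Zeeman energy. It changes $G$ by a relative amount $O(\lambda^{-2})$. By the golden rule it also gives a friction of order $Am^2\int dq\,|q||h_q|^2$, which is $O(A\lambda^{-4})$ up to a logarithm. We collect all friction on the position in one coefficient $\gamma_Q$ and leave it arbitrary. In the clean thick wall, $\alpha_Q\equiv\gamma_Q\lambda/G$ is smaller than $\alpha_\phi$ by two powers of $\lambda$, up to that logarithm.

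For $\epsilon=(H_c-H)/H_c\ll1$ the pinning potential is $V(Q)=\frac12k_pQ^2(1-Q/Q_0)$, with $k_p\propto\epsilon^{1/2}$ and $Q_0\sim\lambda\epsilon^{1/2}$ [1–3]. The barrier height is $\Delta V=2k_pQ_0^2/27$. Since $Q_0\ll\lambda$, the dependence of Eq. (4) on $Q$ is negligible, and the action is

$$
S=\int d\tau\Big[iGQ\dot\phi+\frac\kappa2\phi^2+V(Q)\Big]+\frac12\int\frac{d\omega}{2\pi}\Big[\Pi|\phi_\omega|^2+\gamma_Q|\omega||Q_\omega|^2\Big], \tag{8}
$$

with $\kappa=2A\lambda K_\perp$. We have replaced $\sin\phi$ by $\phi$, which is valid for small $\epsilon$ and is not needed when $\kappa=0$. The Gaussian integral over $\phi$ leaves

$$
S=\int d\tau\,V(Q)+\frac12\int\frac{d\omega}{2\pi}W(\omega)|Q_\omega|^2,\qquad W=\frac{G^2\omega^2}{\kappa+\Pi(\omega)}+\gamma_Q|\omega|. \tag{9}
$$

For $\Pi=0$ this is the problem of Ref. [3], with wall mass $M_w=G^2/\kappa$. The new term appears in the denominator, as in the vortex problem [9].

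Let us now evaluate the bounce. Put $Q=\frac23Q_0u$, and define

$$
E[u]=\int\frac{d\omega}{2\pi}\Big(1+\frac{W}{k_p}\Big)|u_\omega|^2,\qquad C[u]=\int d\tau\,u^3 .
$$

Then $S=\Delta V(3E-2C)$. Every stationary point has $E=C$, and hence $S=\Delta V E^3/C^2$. Conversely, a minimizer of $E^3/C^2$ becomes a stationary point after a change of amplitude. The least bounce action is therefore

$$
B=\Delta V\,\min_{u:\ C>0}\frac{E[u]^3}{C[u]^2}. \tag{10}
$$

The minimum is attained, by the standard concentration-compactness argument [11], because all our kernels grow at least as fast as $|\omega|^{1/2}$.

Without dissipation the minimizer is $u_0={\rm sech}^2(\omega_0\tau/2)$, with $\omega_0^2=k_p/M_w$, and $B_0=36\Delta V/5\omega_0$. This is the exponent of the corresponding insulator. Equation (10) shows that $B$ increases with $W$. In particular, for $\gamma_Q=0$, any positive $\Pi$ gives $B<B_0$. This does not conflict with Ref. [4], where the environment couples to the coordinate rather than to its conjugate.

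To compare the two dampings in the ohmic case, introduce $\omega_\perp=\kappa/G\lambda$ and $\omega_p=k_p\lambda/G$, so that $\omega_0^2=\omega_\perp\omega_p$. With $\Omega=\omega/\omega_0$,

$$
\frac{W}{k_p}=X|\Omega|+\frac{\Omega^2}{1+Y|\Omega|},\qquad X=\alpha_Q\frac{\omega_\perp}{\omega_0},\quad Y=\alpha_\phi\frac{\omega_0}{\omega_\perp}. \tag{11}
$$

We use $u_0$ as a trial function. In units of $\omega_0$ its transform is $4\pi\Omega/\sinh\pi\Omega$, with moments

$$
J_p=\int\frac{d\Omega}{2\pi}|\Omega|^p|u_{0\Omega}|^2=\frac{2^{3-p}(p+2)!\,\zeta(p+2)}{\pi^{p+2}}.
$$

Thus $J_0+J_2=16/5$, $J_1=0.9304$, $J_3=0.4066$ and $J_4=8/21<J_3$. Write $\Omega^2/(1+Y|\Omega|)=\Omega^2-Y|\Omega|^3/(1+Y|\Omega|)$. By Jensen's inequality the subtracted term contributes at least $YJ_3/(1+YJ_4/J_3)\ge YJ_3/(1+Y)$. For all $X$ and $Y$ it follows that

$$
\frac{B}{B_0}\le\Big[1+\frac5{16}\Big(J_1X-\frac{J_3Y}{1+Y}\Big)\Big]^3 . \tag{12}
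$$

The metal therefore tunnels faster than the insulator whenever

$$
X<\frac{5\zeta(5)}{\pi^2\zeta(3)}\,\frac{Y}{1+Y}\simeq0.437\,\frac{Y}{1+Y}. \tag{13}
$$

The constant in this criterion cannot be improved. For $Y\le1$ we have $1+W/k_p\ge\frac34(1+|\Omega|)$. A minimizer normalized by $E=C$ satisfies $(1+W/k_p)u_\Omega=(u^2)_\Omega$, and iterating this equation bounds each of its Sobolev norms uniformly for $X,Y\le1$. As $X,Y\to0$, the minimizers thus form a minimizing sequence for the undamped problem. They converge to $\frac32u_0$, up to translation, in each of these norms. Expanding $E$ on them gives the reverse of Eq. (12) to first order, so that

$$
\frac{B}{B_0}=1+\frac{45\zeta(3)}{2\pi^3}X-\frac{225\zeta(5)}{2\pi^5}Y+o(X+Y). \tag{14}
$$

The coefficient of $X$, $0.872$, is that of Ref. [4]. The coefficient of $Y$ is $-0.381$.

For a clean thick wall $Y\propto\lambda^{-1}$, while $X=O(\lambda^{-3}\ln\lambda)$. The last term of Eq. (14) is then the leading electronic correction. It lowers $B$ by $0.381\,YB_0$, and by Eq. (7) the relative reduction in the Hubbard model is asymptotically at least $0.19\,(\omega_0/\omega_\perp)/[\lambda(k_\uparrow-k_\downarrow)]$. **The effect of conduction electrons on a thick wall is thus an enhancement of tunneling, and it decays only as the inverse width.**

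When $X$ or $Y$ is large, the undamped bounce is no longer a good approximation. The relevant frequency is then the root $\omega_*$ of $W(\omega_*)=k_p$. The static solution at the barrier top becomes unstable at the crossover temperature $T_{co}=\omega_*/2\pi$. We claim that for all $X,Y\ge0$,

$$
\frac{64}{9}\le\frac{B\,\omega_*}{\Delta V}\le3\pi,\qquad \frac{\omega_0}{\omega_*}=\frac12\Big[X-Y+\sqrt{4+(X+Y)^2}\Big]. \tag{15}
$$

The second relation solves a quadratic equation. To prove the first, measure frequencies in units of $\omega_*$. Then

$$
\frac{W}{k_p}=pW_1+(1-p)W_t,\qquad W_t=\frac{\Omega^2}{1-t+t|\Omega|},
$$

for some $p,t\in[0,1]$.

For the upper bound take $u=1/(1+\tau^2)$, for which $u_\Omega=\pi e^{-|\Omega|}$ and $C=3\pi/8$. One finds

$$
E=\frac\pi2+\frac\pi4\int_0^\infty d\Omega\;4\Omega e^{-2\Omega}\,\frac{W}{k_p\Omega}.
$$

The weight $4\Omega e^{-2\Omega}$ is a probability density with mean 1. The function $W/k_p\Omega$ is concave and equals 1 at $\Omega=1$. Hence $E\le3\pi/4$ and $E^3/C^2\le3\pi$.

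For the lower bound we use the sharp Hausdorff–Young inequality [12], $(\int|u|^3d\tau)^2\le\frac34(\int|u_\Omega|^{3/2}d\Omega/2\pi)^4$. Combined with Hölder's inequality it gives

$$
\frac{E^3}{C^2}\ge\frac{4}{3I},\qquad I=\int\frac{d\Omega}{2\pi}\Big(1+\frac W{k_p}\Big)^{-3}. \tag{16}
$$

Since $I$ is convex in $W$, it suffices to show that its value $I_t$ for the kernel $W_t$ is at most $3/16$. Changing variable to $z=W_t$ and integrating by parts,

$$
\pi I_t=\int_0^\infty\frac{3\,\Omega_t(z)\,dz}{(1+z)^4},\qquad \Omega_t(z)=\frac12\Big[tz+\sqrt{(2-tz)^2+4(z-1)}\Big]. \tag{17}
$$

For $z>1$, $\Omega_t$ is convex in $t$ and lies below its chord, $\sqrt z+t(z-\sqrt z)$. For $z<1$ it is concave and lies below its tangent at $t=0$, $\sqrt z+\frac t2(z-\sqrt z)$. The integrals of $3(z-\sqrt z)/(1+z)^4$ over these two ranges are $\frac38-\frac{3\pi}{32}$ and $\frac18-\frac{3\pi}{32}$, respectively. Therefore

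$$
\pi I_t\le\frac{3\pi}{16}-\frac{9\pi-28}{64}\,t\le\frac{3\pi}{16},
$$

which proves Eq. (15).

Equation (15) fixes the exponent as $(8.27\pm1.16)\Delta V/\omega_*$ throughout the plane of the two dampings. The lower constant is within 1.3% of the undamped value $36/5$, and the upper one is attained, as we now see.

The departure from the insulator is greatest for a uniaxial wall, $\kappa=0$. In an insulator $M_w$ and $B_0$ diverge, because a displacement of the wall would violate the conservation of spin along the easy axis. In a metal the electrons carry this spin away, and Eq. (9) becomes $W=\gamma_{\rm eff}|\omega|$. The bounce for this kernel is the Lorentzian used above [4], which is the only positive decaying solution up to translation [13]. Hence

$$
B=\frac{2\pi}{9}\gamma_{\rm eff}Q_0^2,\qquad \gamma_{\rm eff}=\gamma_Q+\frac{G^2}{\gamma_\phi}. \tag{18}
$$

This is finite, and it decreases as the damping of the angle grows. By the monotonicity of Eq. (10), it is also an upper bound on $B$ for every $K_\perp$.

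For independent electrons, as in the $s$-$d$ model, a lower bound can be given that does not require the wall to be thick. Let a uniaxial wall of any width and profile be placed between two ideal leads with $N_c$ channels each, and let $G$ include the localized spins. At low frequency the kernel for $(Q,\phi)$ has the form $\gamma_{ij}|\omega|+b_{ij}\omega$, with $\gamma$ symmetric and $b$ antisymmetric. Eliminating $\phi$ again gives Eq. (18), now with $\gamma_{\rm eff}=\gamma_{QQ}+(b_{Q\phi}^2-\gamma_{Q\phi}^2)/\gamma_{\phi\phi}$. This is also the friction coefficient for real-time motion with no external torque on $\phi$, in which the dissipated power is $\gamma_{\rm eff}\dot Q^2$.

In such a motion the scattering matrix $\hat s$ defines a Hermitian matrix $\mathcal E=i(d\hat s/dt)\hat s^\dagger$. The particle current emitted into channel $j$ is $\mathcal E_{jj}/2\pi$, and the dissipated power is ${\rm tr}\,\mathcal E^2/4\pi$ [14]. Each of the $2N_c$ outgoing channels carries spin $\pm\frac12$, so spin conservation and the Cauchy–Schwarz inequality give

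$$
G|\dot Q|\le\frac1{4\pi}\sum_j|\mathcal E_{jj}|\le\frac{1}{4\pi}\big(2N_c\,{\rm tr}\,\mathcal E^2\big)^{1/2}.
$$

Thus $\gamma_{\rm eff}\ge2\pi G^2/N_c$, and for $\epsilon\to0$,

$$
B\ \ge\ \frac{4\pi^2}{9}\,\frac{(GQ_0)^2}{N_c}. \tag{19}
$$

By Eq. (6) a clean thick wall attains equality, and it is an optimal pump in the sense of Ref. [14]. Its exponent then depends only on the spin $GQ_0$ to be reversed and on the number of channels available to remove it.

We turn next to a disordered metal, where $\chi_\sigma=\nu_\sigma D_\sigma q^2/(D_\sigma q^2+|\omega|)$ with diffusion constants $D_\sigma$. With Coulomb screening, Eq. (5) reduces to $\chi=\chi_0Dq^2/(Dq^2+|\omega|)$, where

$$
\chi_0=\frac{4}{\nu_\uparrow^{-1}+\nu_\downarrow^{-1}-2U},\qquad \chi_0D=\frac{4}{(\nu_\uparrow D_\uparrow)^{-1}+(\nu_\downarrow D_\downarrow)^{-1}}.
$$

For $|\omega|\gg D/\lambda^2$, Eq. (4) gives $\Pi=A\chi_0D|\omega|/3\lambda$, which has the form of the local damping of Ref. [7]. At lower frequencies the emitted spin accumulates around the wall. Since $F\le1$ and $F(0)=1$,

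$$
\Pi\le g|\omega|^{3/2},\qquad g=\tfrac12A\chi_0\sqrt D, \tag{20}
$$

with asymptotic equality for $|\omega|\ll D/\lambda^2$. Without screening only the value of $g$ changes, because $\chi$ still depends on $|\omega|/q^2$ alone.

A uniaxial wall therefore has $W\simeq(G^2/g)|\omega|^{1/2}$ and $\omega_*\simeq(gk_p/G^2)^2\propto\epsilon$. The dissipation is sub-ohmic in an ordinary diffusive metal, far from the Anderson transition near which such behavior was anticipated in Ref. [3].

In units of $(gk_p/G^2)^2$, the kernel $W/k_p$ is at least $|\Omega|^{1/2}$. For any fixed $\gamma_Q$ it tends to $|\Omega|^{1/2}$ uniformly on bounded intervals as $\epsilon\to0$. Trial functions with bounded Fourier support are dense, so Eq. (10) gives

$$
B\simeq\frac{2b}{27}\,\frac{G^4Q_0^2}{g^2k_p}\ \propto\ \epsilon^{1/2},\qquad T_{co}\propto\epsilon, \tag{21}
$$

where $b$ is the minimum of $E^3/C^2$ for $W/k_p=|\Omega|^{1/2}$. This law differs from both the $\epsilon^{5/4}$ of the insulator and the $\epsilon$ of ohmic friction.

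The constant $b$ can be bounded on both sides. Below, we combine $1+|\Omega|^{1/2}\ge(27/4)^{1/3}|\Omega|^{1/3}$ with the sharp Sobolev inequality [15]

$$
\int\frac{d\Omega}{2\pi}|\Omega|^{1/3}|u_\Omega|^2\ge(2\pi)^{1/3}\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big(\int|u|^3d\tau\Big)^{2/3},
$$

in which $\Gamma(\cdot)$ is the gamma function. Above, we take $u=(1+\tau^2)^{-1/2}$, whose transform is the Bessel function $2K_0(|\Omega|)$. It has $\int u^2d\tau=\pi$, $C=2$, and $d\equiv\int\frac{d\Omega}{2\pi}|\Omega|^{1/2}|u_\Omega|^2=(2/\pi)^{3/2}\Gamma(3/4)^4$. Optimizing its time scale gives $E^3/C^2=27\pi d^2/16$. Together,

$$
5.47<\frac{27\pi}{2}\Big[\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big]^3\le b\le\frac{27\,\Gamma(3/4)^8}{2\pi^2}<6.96 . \tag{22}
$$

Several conditions limit these results. The electrons must be able to carry spin away, so the sample must be longer than $v_\sigma/\omega_*$ (or $\sqrt{D/\omega_*}$ with disorder), or be attached to reservoirs. Equation (6) requires ballistic motion over that length, or up to the reservoirs. Equation (21) requires $\kappa\ll g\omega_*^{3/2}$ and a spin relaxation rate below $\omega_*$, which is demanding in transition metals. Faster spin relaxation restores an ohmic $\Pi$ [7]. Bending of the wall and localization corrections have been neglected.

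Other sources of damping are easily included, since Eqs. (11)–(18) hold whatever the origin of $\alpha_Q$ and $\alpha_\phi$. Eddy currents and transverse spin diffusion [16] add to the friction, and a Gilbert constant adds equally to both coefficients. By Eq. (14), even weak Gilbert damping alone enhances tunneling once $\omega_0/\omega_\perp$ exceeds about 1.5. On the other hand, $X/Y\propto\epsilon^{-1/2}$. At fixed $K_\perp>0$, the suppression found in Ref. [3] is therefore recovered sufficiently close to $H_c$.

The enhancement is unimportant for the weakly pinned walls with $\omega_0/\omega_\perp\lesssim10^{-2}$ considered in Ref. [3]. It should be sought in strongly pinned walls and in wires of nearly circular section, where $\omega_\perp$ is small. Take $(k_\uparrow+k_\downarrow)a=6$, $\delta=0.1$ and $\lambda=10a$, with $a$ the lattice constant. The Stoner friction then carries a factor $e^{-6\pi}\simeq7\times10^{-9}$, whereas Eq. (7) gives $\alpha_\phi\ge1/12$. If $\alpha_Q$ is negligible, Eq. (12) lowers $B$ by at least 2.9% at $\omega_p=\omega_\perp$, and Eq. (15) gives $B\le0.13B_0$ at $Y=10$. The clearest signature is that $B$ saturates as $K_\perp$ is reduced, instead of diverging as $K_\perp^{-1/2}$. The crossover temperature then saturates at $\alpha_\phi\omega_p/2\pi$.

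In conclusion, the dominant coupling of conduction electrons to a thick domain wall is to its angle rather than its position. This coupling involves no spin flip between the bands, falls only as the inverse width in a clean metal, and increases the tunneling rate under the condition (13). Equation (15) determines the exponent for all strengths of the two ohmic dampings. For a uniaxial wall the electrons make tunneling possible at all, with an exponent set by the conductance in a clean metal and proportional to $(H_c-H)^{1/2}$ in a diffusive one.
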